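\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\acat}{\mathrm{acat}}
\newcommand{\ATC}{\mathrm{ATC}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\vcd}{\mathrm{vcd}}
\newcommand{\rcd}{\mathrm{rcd}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Map}{\mathrm{Map}}

\newtheorem*{AEGT}{Analog Eilenberg--Ganea theorem with torsion}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{construction}[definition]{Construction}
\newtheorem{problem}[definition]{Problem}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

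\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title{The analog category of groups with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We calculate the analog category of an arbitrary discrete group, removing the torsion-free hypothesis from the analog Eilenberg--Ganea theorem of Knudsen and Weinberger. Torsion enters through the mod $p$ cohomological dimensions of the Weyl groups of finite $p$-subgroups, weighted by the orders of these subgroups. For a finite group, where the answer was known in general only within a factor of three, it depends only on the orders of the Sylow subgroups and on which of them are self-normalizing.
\end{abstract}

\maketitle

\section{Introduction}

In 1957, Eilenberg and Ganea \cite{EG} identified the Lusternik--Schnirelmann category of the classifying space of a discrete group with the cohomological dimension of the group, apart from a low-dimensional case later settled by Stallings and Swan. As a consequence, category says nothing about groups with torsion: one nontrivial element of finite order makes it infinite.

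The probabilistic category introduced by Knudsen--Weinberger \cite{KW1}, and independently by Dranishnikov--Jauhari \cite{DJ}, is more discerning. The \emph{analog category} $\acat(X)$ is the least $n$ for which one can assign to each point of $X$, continuously, a probability measure supported on at most $n+1$ paths joining it to the basepoint. The main theorem of \cite{KW1} is that $\acat(BG)=\cd(G)$ when $G$ is torsion-free. On the other hand, $\acat(BG)\leq |G|-1$ when $G$ is finite.

Dranishnikov \cite{Dr} showed that the latter bound is attained by groups of prime order. Knudsen and Weinberger \cite{KW2} then proved that $\acat(BG)+1$ lies between $|P|$ and $3|P|$, where $P$ is a largest Sylow subgroup of the finite group $G$, and that it is at least $2|P|$ if $P$ is not self-normalizing. This determines the value for groups of order $p^s$ or $2p^s$. For infinite groups with torsion, the general results known to us are estimates: the upper bound from finite covers in \cite{KW1}, and a recent lower bound of Jauhari--Knudsen \cite[Thm.~1.1]{JK} in terms of the classifying space for proper actions.

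In this paper, we calculate $\acat(BG)$ for every group $G$. Call a module \emph{locally acyclic} if it has no higher cohomology over any finite subgroup. The \emph{reduced cohomological dimension} $\rcd_k(W)$ of a group $W$ is defined like $\cd_k(W)$, but using only locally acyclic coefficients, and it is required to be positive unless $W$ is trivial (Definition \ref{def:rcd}). It equals $\cd_k(W)$ for torsion-free groups, $\vcd_k(W)$ for infinite virtually torsion-free groups, and $1$ for nontrivial finite groups. Writing $WP=N_G(P)/P$ for the Weyl group of $P\leq G$, we prove the following (Theorem \ref{thm:main} below).

\begin{AEGT}
For any group $G$,
\[
\acat(BG)+1=\max\Big\{\rcd_\ZZ(G)+1,\ \sup_{p,P}\,|P|\big(\rcd_{\FF_p}(WP)+1\big)\Big\},
\]
where $p$ ranges over the primes and $P$ over the finite $p$-subgroups of $G$.
\end{AEGT}

No finiteness hypothesis is made, and the two sides may be infinite. For torsion-free $G$, we recover the theorem of \cite{KW1}. At the opposite extreme, we obtain the exact value in the finite case.

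\begin{corollary}\label{cor:finite}
Let $G$ be a nontrivial finite group. For each prime $p$ dividing $|G|$, let $P_p$ be a Sylow $p$-subgroup, and set $\epsilon_p=1$ if $P_p$ is self-normalizing and $\epsilon_p=2$ otherwise. Then
\[\acat(BG)+1=\max_p\,\epsilon_p|P_p|.\]
\end{corollary}

In particular, the bound $|G|-1$ is attained only in orders $p^s$ and $2p^s$. This settles the case of order $3p^s$, which was left open in \cite[Thm.~1.1]{KW2}. For virtually torsion-free groups, the theorem again involves only classical invariants (Corollary \ref{cor:vtf}). For example, the analog categories of $\mathrm{SL}_2(\ZZ)$ and $\ZZ^m\times C_p$ are $5$ and $p(m+1)-1$, respectively.

Our starting point is \cite{KW2}, from which we take the translation of the problem into one about homotopy fixed points, as well as the idea of deriving lower bounds from the Sullivan conjecture. The upper bound in that paper comes from a contractible complex, built after Oliver and Assadi, which is mapped into a skeleton of the simplex spanned by $G$. The factor $3$ arises because the fixed sets of the Sylow subgroups in this complex are $2$-dimensional. We instead map into the $p$-completions of the fixed sets of the skeleton, where the obstructions are purely cohomological even when the fixed set is a graph. Building maps out of classifying spaces in this way, one prime at a time, is a familiar strategy---see \cite{JMO}, for example. The work here lies in a vanishing theorem for the obstruction groups (Theorem \ref{thm:vanishing}), and in assembling the primes, where an infinite group presents one further obstruction that must be cancelled (Section \ref{section:assembly}).

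Our result answers the case $r=1$ of \cite[Problem 1.1]{KW1}, which asks for an algebraic description of the sequential analog topological complexities $\ATC_r(BG)$. For $r>1$, it yields an answer for Abelian groups (Corollary \ref{cor:abelian}), but we do not resolve the following.

\begin{problem}
Calculate $\ATC_r(BG)$ for every finite group $G$ and $r>1$.
\end{problem}

\subsection{Conventions} Groups are discrete, the trivial group counts as a $p$-group, and $k$ denotes $\ZZ$ or $\FF_p$. Unless otherwise indicated, spaces are simplicial sets, and $A^{(i)}$ is the $i$-skeleton of $A$. We write $EW$ for the contractible free $W$-space with $i$-simplices $W^{i+1}$. A \emph{homotopy fixed point} of a $W$-space $Z$ is an equivariant map $|EW|\to|Z|$, which may be taken to be simplicial if $Z$ is a Kan complex. The existence of one is invariant under equivariant maps that are weak equivalences of underlying spaces. We write $Z^\wedge_p$ for the Bousfield--Kan $p$-completion. The facts we use about completion and obstruction theory are stated in Appendix \ref{appendix}.

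\section{Reduced cohomological dimension}

We begin with the algebraic invariant that appears in the theorem.

\begin{definition}\label{def:rcd}
Let $W$ be a group. A $W$-module $M$ is \emph{locally acyclic} if $H^i(K;M)=0$ for every $i>0$ and every finite subgroup $K\leq W$. For $W$ nontrivial, the \emph{reduced cohomological dimension} $\rcd_k(W)$ is the least $d\geq1$ such that $H^i(W;M)=0$ for every $i>d$ and every locally acyclic $kW$-module $M$, or $\infty$ if there is no such $d$. For $W$ trivial, we set $\rcd_k(W)=0$.
\end{definition}

By transfer, local acyclicity of an $\FF_pW$-module may be checked on finite $p$-subgroups.

\begin{example}\label{example:acyclic}
A free $kW$-module is locally acyclic, as is the $p$-adic completion of a free $\ZZ W$-module, since each is coinduced from the trivial subgroup after restriction to a finite subgroup. A module on which the order of every finite subgroup acts invertibly is also locally acyclic.
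\end{example}

\begin{proposition}\label{prop:basic}
Let $W$ be a group.
\begin{enumerate}
\item We have $\rcd_{\FF_p}(W)\leq\rcd_\ZZ(W)$.
\item If $H\leq W$, then $\rcd_k(H)\leq\rcd_k(W)$.
\item If $W$ is torsion-free, then $\rcd_k(W)=\cd_k(W)$.
\item If $W$ is nontrivial and virtually torsion-free, then $\rcd_k(W)=\max\{1,\vcd_k(W)\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first claim is immediate. The second follows from Shapiro's lemma, since coinduction preserves local acyclicity by the double coset formula. For the third, every module is locally acyclic, and an infinite group has positive cohomological dimension over $k$.

For the fourth, let $H\leq W$ be torsion-free of finite index, and set $v=\cd_k(H)=\vcd_k(W)$. By the previous two claims, it suffices to show that $H^i(W;M)=0$ for $i>v$ when $v$ is finite and $M$ is locally acyclic. Such an $M$ has finite projective dimension over each finite subgroup \cite[VI.8]{Brown}. A group of finite virtual cohomological dimension over $k$ is of type $\Phi_k$ in the sense of Talelli \cite[\S2]{MS}, which means that $M$ then has finite projective dimension over $kW$. By dimension shifting, we may therefore assume that $M$ is free. In this case, $M$ is coinduced from $H$, and Shapiro's lemma applies.
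\end{proof}

Given a pair $(A,B)$ of $W$-spaces and a $W$-module $M$, we write
\[H^*_W(A,B;M)=H^*\big(\Hom_{W}(C_*(A,B),M)\big),\]
where $C_*$ denotes normalized chains. Since $C_i(A,B)$ is the permutation module on the nondegenerate $i$-simplices outside $B$, these groups have long exact sequences for pairs and triples. We say that $(A,B)$ is \emph{relatively free} if every simplex outside $B$ has trivial stabilizer. In this case, there are also long exact sequences in the variable $M$.

\begin{lemma}\label{lem:comparison}
If the $W$-space $A$ has finite stabilizers and $M$ is locally acyclic, then projection induces an isomorphism $H^*_W(A;M)\cong H^*_W(A\times EW;M)$. If $A$ is also contractible, then $H^*_W(A;M)\cong H^*(W;M)$.
\end{lemma}
\begin{proof}
The isotropy spectral sequence converging to $H_W^*(A\times EW;M)$ has $E_1^{ij}=\prod_\sigma H^j(W_\sigma;M)$, where $\sigma$ ranges over orbit representatives of nondegenerate $i$-simplices. It is concentrated in the row $j=0$, which is the complex computing $H^*_W(A;M)$. If $A$ is contractible, then $A\times EW$ is free and contractible.
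\end{proof}

Write $k[Z]$ for the free simplicial $k$-module on a space $Z$, and $kZ\subseteq k[Z]$ for the subspace of linear combinations whose coefficients sum to $1$.

\begin{lemma}\label{lem:retract}
Let $Z$ be a $W$-space of dimension at most $d$ with finite stabilizers. If $kZ$ has a homotopy fixed point, then $H^i(W;M)=0$ for every $i>d$ and every locally acyclic $kW$-module $M$.
\end{lemma}
\begin{proof}
Since $kZ$ is a Kan complex, there is an equivariant map $f:EW\to kZ$. The formula $\sigma\mapsto f(\sigma)\otimes\sigma$ defines an equivariant map of simplicial modules
\[k[EW]\to k[Z]\otimes_k k[EW]=k[Z\times EW].\]
It is a section of the projection, because the coefficients of $f(\sigma)$ sum to $1$. Thus $H^i(W;M)$ is a retract of $H^i_W(Z\times EW;M)$. By Lemma \ref{lem:comparison}, the latter group is $H^i_W(Z;M)$, which vanishes for $i>d$.
\end{proof}

\section{Fixed points and lower bounds}

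For the remainder of the paper, we fix a group $G$ and an integer $n\geq0$. Let $X$ be the nerve of the poset of nonempty subsets of $G$ with at most $n+1$ elements, on which $G$ acts by left translation. Its realization is the $n$-skeleton $\Delta^G_n$ of the simplex spanned by $G$. The following is all that we need to know about analog category.

\begin{proposition}[{\cite[Prop.~2.1]{KW2}}]\label{prop:hfp}
We have $\acat(BG)\leq n$ if and only if the $G$-space $X$ has a homotopy fixed point.
\end{proposition}

Given a finite subgroup $P\leq G$, we set
\[d_P=\left\lfloor\frac{n+1}{|P|}\right\rfloor-1.\]
The next observation is made for finite $G$ in \cite[Prop.~4.1]{KW2}.

\begin{lemma}\label{lem:fixed}
The $WP$-space $X^P$ is the barycentric subdivision of the $d_P$-skeleton of the simplex spanned by the free $WP$-set $P\backslash G$. In particular, it has finite stabilizers and dimension at most $d_P$, it is empty if $d_P=-1$, and it is $(d_P-1)$-connected otherwise.
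\end{lemma}
\begin{proof}
The fixed set is the nerve of the poset of $P$-invariant vertices of $X$, which are the nonempty unions of at most $d_P+1$ cosets $Pg$. A finite nonempty subset of a free $WP$-set has finite stabilizer.
\end{proof}

The formula of the introduction is equivalent to the validity of the following statement for every $n$.

\begin{theorem}\label{thm:main}
We have $\acat(BG)\leq n$ if and only if
\begin{enumerate}
\item[(a)] $\rcd_\ZZ(G)\leq n$, and
\item[(b)] $\rcd_{\FF_p}(WP)\leq d_P$ for every prime $p$ and finite $p$-subgroup $P\leq G$.
\end{enumerate}
\end{theorem}

We prove necessity now, extending the argument of \cite[Prop.~4.3]{KW2}. Sufficiency is proved in Section \ref{section:assembly}.

\begin{proposition}\label{prop:lower}
If $X$ has a homotopy fixed point, then \textup{(a)} and \textup{(b)} hold.
\end{proposition}
\begin{proof}
If $n=0$, then $X$ is the discrete space $G$. A homotopy fixed point is then a fixed point, so $G$ is trivial. If $n>0$, then (a) follows from Lemma \ref{lem:retract} and the equivariant map $X\to\ZZ X$.

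For (b), the map $X\to X^\wedge_p$ supplies a $G$-map $EG\to X^\wedge_p$. This is a $WP$-fixed vertex in the target of the $WP$-equivariant map
\[(X^P)^\wedge_p\to\Map(EG,X^\wedge_p)^P.\]
Since $X$ is finite dimensional and $EG$ is a contractible free $P$-space, this map is a weak equivalence by Theorem \ref{thm:sullivan}. Hence the $WP$-space $(X^P)^\wedge_p$ has a homotopy fixed point. In particular, it is nonempty, so $d_P\geq0$.

If $d_P=0$, then $(X^P)^\wedge_p$ is the discrete free $WP$-space $P\backslash G$, so $WP$ is trivial. If $d_P>0$, then the projection $(X^P)^\wedge_p\to \FF_p(X^P)$ to the bottom of the Bousfield--Kan tower yields a homotopy fixed point of $\FF_p(X^P)$, and the claim follows from Lemmas \ref{lem:retract} and \ref{lem:fixed}.
\end{proof}

\section{One prime at a time}

Fix a prime $p$. The goal of this section is to show that condition (b) produces a homotopy fixed point of $X^\wedge_p$.

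\begin{definition}
A $G$-space $E$ is a \emph{$p$-model} if its stabilizers are finite $p$-groups and $E^P$ is contractible for every finite $p$-subgroup $P\leq G$. We write $E^{>P}\subseteq E^P$ for the subspace of simplices whose stabilizer properly contains $P$.
\end{definition}

\begin{construction}\label{construction:model}
Let $T=\bigsqcup_PG/P$, where $P$ ranges over the finite $p$-subgroups, and let $E_p$ be the space with $i$-simplices $T^{i+1}$. Since $T^P$ is nonempty for each such $P$, the space $E_p$ is a $p$-model. It contains $EG$ as an invariant subspace.
\end{construction}

If $E$ is a $p$-model for $G$, then $E^P$ is a $p$-model for $WP$. The stabilizer of $\sigma\in E^P$ in $WP$ is $N_{G_\sigma}(P)/P$. Since a proper subgroup of a finite $p$-group is properly contained in its normalizer, this stabilizer is nontrivial exactly when $\sigma\in E^{>P}$. In particular, the $WP$-pair $(E^P,E^{>P})$ is relatively free.

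The obstructions that we will meet are controlled by the following result, which we prove in Section \ref{section:vanishing}. The class of Ext-$p$-complete groups, recalled in Appendix \ref{appendix}, includes the $\FF_p$-vector spaces.

\begin{theorem}\label{thm:vanishing}
Let $N\geq1$ be an integer such that $|P|(\rcd_{\FF_p}(WP)+1)\leq N$ for every finite $p$-subgroup $P\leq G$, and let $E$ be a $p$-model.
\begin{enumerate}
\item For every finite $p$-subgroup $P$ and Ext-$p$-complete $WP$-module $M$, we have $H^i_{WP}(E^P,E^{>P};M)=0$ for $i\geq\lfloor N/|P|\rfloor$.
\item For every Ext-$p$-complete $G$-module $M$, we have $H^i_G(E^{>1};M)=0$ for $i\geq\lfloor N/2\rfloor$.
\end{enumerate}
\end{theorem}

Under condition (b), the hypothesis holds with $N=n+1$, and the range in (1) is $i>d_P$.

\begin{lemma}\label{lem:extension}
Let $(A,B)$ be a relatively free $W$-pair with $A$ contractible, and let $d\geq1$. Suppose that $H^i_W(A,B;M)=0$ for every $i>d$ and every $\FF_pW$-module $M$. If $Z$ is a $(d-1)$-connected $W$-space, then every equivariant map $B\to Z^\wedge_p$ extends equivariantly to $A$.
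\end{lemma}
\begin{proof}
Write $Z^\wedge_p=\lim_sR_sZ$ as in Appendix \ref{appendix}. Starting from the point $R_{-1}Z$, it suffices to lift an equivariant map $A\to R_{s-1}Z$ to $R_sZ$, given a lift over $B$. By Proposition \ref{prop:tower}, the fiber $F$ of $R_sZ\to R_{s-1}Z$ is simple and $(d-1)$-connected, and its homotopy groups are $\FF_p$-vector spaces. The obstructions lie in $H^{i+1}_W(A,B;\pi_iF)$. The coefficients vanish for $i<d$, and the cohomology vanishes by hypothesis for $i\geq d$.
\end{proof}

Notice that $Z$ is allowed to be a graph when $d=1$.

\begin{proposition}\label{prop:local}
If \textup{(b)} holds, then there is a $G$-map $f_p:E_p\to X^\wedge_p$.
\end{proposition}
\begin{proof}
Write $E=E_p$, and let $E(j)\subseteq E$ be the subspace of simplices with stabilizer of order at least $p^j$. By (b), finite $p$-subgroups have order at most $n+1$, so $E(j)$ is empty for large $j$. Since completion preserves injections, we may regard $(X^P)^\wedge_p$ as a subspace of $X^\wedge_p$, fixed pointwise by $P$. By downward induction on $j$, we construct a $G$-map $E(j)\to X^\wedge_p$ carrying each simplex $\sigma$ into $(X^{G_\sigma})^\wedge_p$.

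The space $E(j)$ is obtained from $E(j+1)$ by attaching $G\times_{N_G(P)}E^P$ along $G\times_{N_G(P)}E^{>P}$, for one subgroup $P$ from each conjugacy class of subgroups of order $p^j$. The map already constructed restricts to a $WP$-map $E^{>P}\to(X^P)^\wedge_p$, and it suffices to extend this map equivariantly over $E^P$.

By (b), we have $d_P\geq0$. If $d_P\geq1$, then the extension exists by Lemma \ref{lem:fixed}, Theorem \ref{thm:vanishing}(1), and Lemma \ref{lem:extension}. If $d_P=0$, then $WP$ is trivial by (b), so $E^{>P}$ is empty. Since $X^P$ is nonempty, we may use a constant map.
\end{proof}

\section{Assembling the primes}\label{section:assembly}

Throughout this section, we assume (a) and (b). We first dispose of the cases in which $X$ need not be simply connected.

\begin{lemma}\label{lem:low}
If $n\leq1$, then $X$ has a homotopy fixed point.
\end{lemma}
\begin{proof}
If $n=0$, then $G$ is trivial, so suppose that $n=1$. By (b), every nontrivial finite $p$-subgroup is self-normalizing of order $2$, so every finite subgroup has order at most $2$. Since rational modules are locally acyclic, (a) gives $\cd_{\mathbb{Q}}(G)\leq1$. By Dunwoody's theorem \cite{Dunwoody}, it follows that $G$ acts without inversions on a tree $\mathcal{T}$ with finite stabilizers.

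The set of points of $\mathcal{T}$ with nontrivial stabilizer is the disjoint union of the $G$-spaces $G\times_P\mathcal{T}^P$, where $P$ ranges over representatives of the conjugacy classes of subgroups of order $2$. We map this set equivariantly to $|X|$ by sending $\mathcal{T}^P$ to a point of $|X^P|$. The remaining vertices and edges are free and $|X|$ is connected, so the map extends equivariantly over $\mathcal{T}$. Since $\mathcal{T}$ is contractible, it receives an equivariant map from $|EG|$.
\end{proof}

Now suppose that $n\geq2$. Let $S$ be the set of primes $p\leq n+1$, and let $\Lambda=\ZZ[1/p:p\in S]$. By (b), the order of every finite subgroup of $G$ is invertible in $\Lambda$, so every $\Lambda G$-module is locally acyclic. Thus, by (a),
\begin{equation}\label{eq:invertible}
H^i(G;M)=0\quad\text{for every $i>n$ and every $\Lambda G$-module $M$.}
\end{equation}

For a free Abelian group $V$, write $V_p=\lim_jV/p^jV$ and $\widehat V=\prod_{p\in S}V_p$. For $p\in S$, multiplication by $p$ is injective on $V$ and on $\widehat V$, and $V/p\cong\widehat V/p$. It follows that $\widehat V/V$ is a $\Lambda$-module.

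The space $X$ is $(n-1)$-connected of dimension at most $n$, so the $G$-module $\pi=\pi_nX\cong H_nX$ is free as an Abelian group. By Proposition \ref{prop:completion}, the space $\widehat X=\prod_{p\in S}X^\wedge_p$ is $(n-1)$-connected, with $\pi_n\widehat X=\widehat\pi$. We factor the natural map $X\to\widehat X$ functorially, hence equivariantly, as a weak equivalence $X\to X'$ followed by a Kan fibration $q:X'\to\widehat X$, and we write $F$ for the fiber of $q$.

\begin{lemma}\label{lem:fiber}
The space $F$ is simple and $(n-2)$-connected, its homotopy groups are $\Lambda$-modules, and $\pi_{n-1}F\cong\widehat\pi/\pi$.
\end{lemma}
\begin{proof}
The connectivity and the last claim follow from the long exact sequence in homotopy. The fiber is simple because $X'$ is simply connected. For $p\in S$, the map $q$ is a mod $p$ homology equivalence, since $X\to X^\wedge_p$ is so and the other factors of $\widehat X$ have trivial reduced mod $p$ homology. As $\widehat X$ is simply connected, the Serre spectral sequence shows that $F$ has trivial reduced mod $p$ homology. The homotopy groups of a simple space with this property are uniquely $p$-divisible \cite[V.3]{BK}.
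\end{proof}

The obstructions to lifting a $G$-map $u:EG\to\widehat X$ equivariantly through $q$ lie in the groups $H^{i+1}(G;\pi_iF)$. By Lemma \ref{lem:fiber} and \eqref{eq:invertible}, the only one that can be nonzero is the first,
\[\theta(u)\in H^n(G;\widehat\pi/\pi).\]
We will cancel it by altering the maps of Proposition \ref{prop:local} on free simplices. The following lemma shows that there are enough such alterations.

\begin{lemma}\label{lem:surjective}
Restriction to $EG$ and reduction of coefficients define a surjection
\[\bigoplus_{p\in S}H^n_G(E_p,E_p^{>1};\pi_p)\to H^n(G;\widehat\pi/\pi).\]
\end{lemma}
\begin{proof}
Choose a surjection $V\to\pi$ from a free $\ZZ G$-module. By naturality in the coefficients, it suffices to show that each of the following maps is surjective:
\[\bigoplus_{p\in S}H^n_G(E_p,E_p^{>1};V_p)\to H^n(G;\widehat V)\to H^n(G;\widehat V/V)\to H^n(G;\widehat\pi/\pi).\]

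For the first, $V_p$ is locally acyclic by Example \ref{example:acyclic}, so restriction to $EG$ identifies $H^n_G(E_p;V_p)$ with $H^n(G;V_p)$ by Lemma \ref{lem:comparison}. Since $n\geq\lfloor(n+1)/2\rfloor$, Theorem \ref{thm:vanishing}(2) gives $H^n_G(E_p^{>1};V_p)=0$, and surjectivity follows from the exact sequence of the pair.

For the second, $V$ is locally acyclic, so $H^{n+1}(G;V)=0$ by (a).

For the third, $V\to\pi$ splits as a map of Abelian groups, so $\widehat V/V\to\widehat\pi/\pi$ is a surjection of $\Lambda G$-modules. Its kernel has no cohomology in degree $n+1$ by \eqref{eq:invertible}.
\end{proof}

\begin{lemma}\label{lem:alter}
Let $f:E_p\to X^\wedge_p$ be a $G$-map and $a$ an equivariant $n$-cocycle of $(E_p,E_p^{>1})$ with values in $\pi_p$. There is a $G$-map $f':E_p\to X^\wedge_p$, agreeing with $f$ on $E_p^{>1}\cup E_p^{(n-1)}$, such that the difference cochain $d(f',f)$ is $a$.
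\end{lemma}
\begin{proof}
Alter $f$ on the free $n$-simplices according to $a$. Since $f$ extends and $a$ is a cocycle, the obstruction cocycle of the altered map is zero, so it extends over $E_p^{>1}\cup E_p^{(n+1)}$. The subsequent obstructions lie in $H^{i+1}_G(E_p,E_p^{>1};\pi_i(X^\wedge_p))$ for $i>n$. The coefficients are Ext-$p$-complete by Proposition \ref{prop:completion}, so these groups vanish by Theorem \ref{thm:vanishing}(1). Removing these obstructions requires no alteration on simplices of dimension at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:hfp} and \ref{prop:lower} and Lemma \ref{lem:low}, it remains to construct a homotopy fixed point of $X$ when $n\geq2$ and (a) and (b) hold. Restricting the maps $f_p$ of Proposition \ref{prop:local} to $EG$, we obtain a $G$-map $u:EG\to\widehat X$. By Lemma \ref{lem:surjective}, there are relative cocycles $a_p$ whose classes have total image $-\theta(u)$. Let $f_p'$ be obtained from $f_p$ and $a_p$ by Lemma \ref{lem:alter}, and let $u':EG\to\widehat X$ be the resulting map. It agrees with $u$ on $EG^{(n-1)}$.

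To compare the two obstructions, choose an equivariant lift of this common restriction through $q$. Since $X'$ is $(n-1)$-connected, the lift extends to a $G$-map $v:EG^{(n)}\to X'$, which need no longer be a lift. With a suitable choice of sign, the obstruction cocycles of $u$ and $u'$ are the images of the difference cochains $d(u,qv)$ and $d(u',qv)$ under the boundary map $\widehat\pi\to\pi_{n-1}F=\widehat\pi/\pi$. Now
\[d(u',qv)=d(u',u)+d(u,qv),\]
and the components of $d(u',u)$ are the restrictions of the $a_p$ to $EG$. Therefore $\theta(u')=-\theta(u)+\theta(u)=0$, and $u'$ lifts to a $G$-map $EG\to X'$. Since $X\to X'$ is an equivariant map and a weak equivalence, $X$ has a homotopy fixed point.
\end{proof}

\section{Calculations}

We now specialize the theorem, beginning with finite groups.

\begin{proof}[Proof of Corollary \ref{cor:finite}]
A $p$-subgroup $P$ contributes $|P|$ to the supremum if it is self-normalizing and $2|P|$ otherwise. If $P$ is properly contained in a Sylow $p$-subgroup, then $2|P|\leq|P_p|$. The term $\rcd_\ZZ(G)+1$ and the contribution of the trivial subgroup both equal $2$, which is at most $|P_p|$ for any $p$ dividing $|G|$.
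\end{proof}

\begin{example}
The analog categories of $C_{15}$, $A_4$, and $A_5$ are $9$, $7$, and $9$, respectively. The first two groups have order of the form $3p^s$.
\end{example}

\begin{corollary}\label{cor:vtf}
If $G$ is virtually torsion-free, then $\acat(BG)+1$ is the supremum of the following quantities, in which $p$ ranges over the primes and $P$ over the finite $p$-subgroups:
\begin{enumerate}
\item $\vcd(G)+1$;
\item $|P|\big(\vcd_{\FF_p}(N_G(P))+1\big)$; and
\item $2|P|$, for $P$ not self-normalizing.
\end{enumerate}
\end{corollary}
\begin{proof}
A torsion-free subgroup of finite index in $N_G(P)$ embeds in $WP$ with finite index, so the claim follows from Theorem \ref{thm:main} and Proposition \ref{prop:basic}(4).
\end{proof}

\begin{example}\label{example:product}
Let $H$ be nontrivial and torsion-free, and let $K$ be finite with Sylow subgroups $P_p$. The finite subgroups of $H\times K$ lie in $K$ and are centralized by $H$, so
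\[\acat(B(H\times K))+1=\max\Big\{\cd(H)+1,\ \max_p|P_p|\big(\cd_{\FF_p}(H)+1\big)\Big\}.\]
In particular, $\acat(B(\ZZ^m\times C_p))=p(m+1)-1$. This group acts properly on $\mathbb{R}^m$, so the lower bound of \cite[Thm.~1.1]{JK} is at most $m$ in this case.
\end{example}

\begin{example}
The group $\mathrm{SL}_2(\ZZ)$ has virtual cohomological dimension $1$. Up to conjugacy, its nontrivial subgroups of prime power order are $C_2$, $C_4$, and $C_3$, with normalizers $\mathrm{SL}_2(\ZZ)$, $C_4$, and $C_6$. They contribute $4$, $4$, and $6$, so the analog category is $5$. In $\mathrm{PSL}_2(\ZZ)$, the subgroups $C_2$ and $C_3$ are self-normalizing, and the analog category is $2$.
\end{example}

Finally, we record a consequence for analog topological complexity. The first equality below is the analog form of the familiar formula for the topological complexity of a topological group (compare \cite{DJ}).

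\begin{corollary}\label{cor:abelian}
For $A$ Abelian and $r>1$, we have $\ATC_r(BA)=\acat(BA^{r-1})$. In particular, if $A=\ZZ^m\times K$ with $K$ finite, and if $t$ is the largest prime power dividing $|K|$ (or $1$, if $K$ is trivial), then
\[\ATC_r(BA)+1=\begin{cases}
(m(r-1)+1)\,t^{r-1}&\text{if $m>0$ or $|K|=t$,}\\
2t^{r-1}&\text{otherwise.}
\end{cases}\]
\end{corollary}
\begin{proof}
By \cite[\S7]{KW1} and \cite[\S2]{KW2}, $\ATC_r(BA)$ is the least $n$ for which the $A^r$-space $\Delta_n^{A^r/A}$ has a homotopy fixed point. The action factors through the split surjection $A^r\to A^r/A\cong A^{r-1}$, so a homotopy fixed point exists for $A^r$ if and only if one exists for $A^{r-1}$. Now apply Proposition \ref{prop:hfp}, Corollary \ref{cor:finite}, and Example \ref{example:product}.
\end{proof}

\begin{remark}
In particular, $\ATC_r(\mathbb{RP}^\infty)=2^{r-1}-1$ for $r>1$. Thus the bound $\ATC_r(BG)\leq|G|-1$, stated for all $r$ in the arXiv version of \cite[Thm.~7.2]{KW1}, should be read as $|G|^{r-1}-1$ when $r>2$, since the relevant cover has degree $|G|^{r-1}$. None of our proofs uses this bound.
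\end{remark}

\section{Proof of Theorem \ref{thm:vanishing}}\label{section:vanishing}

We first reduce to coefficients in characteristic $p$.

\begin{lemma}\label{lem:complete}
Let $(A,B)$ be a relatively free $W$-pair. If $H^i_W(A,B;M)=0$ for every $i\geq c$ and every $\FF_pW$-module $M$, then the same holds for every Ext-$p$-complete $W$-module $M$.
\end{lemma}
\begin{proof}
Abbreviate $H^i_W(A,B;M)$ to $H^i(M)$. Each cochain group is a product of copies of $M$, so $H^i(M)$ is Ext-$p$-complete. Multiplication by $p$ factors as $H^i(M)\to H^i(pM)\to H^i(M)$. The cokernels of these two maps embed in $H^{i+1}(M[p])$ and $H^i(M/p)$, respectively, where $M[p]$ is the kernel of $p$. For $i\geq c$, it follows that $H^i(M)$ is $p$-divisible, hence zero.
\end{proof}

The remaining difficulty is that our hypothesis concerns only locally acyclic modules, while the conclusion concerns all modules. We bridge the gap by showing that a high syzygy of the relative chain complex is projective over every finite $p$-subgroup. Arguments of this kind go back to Brown's work on Farrell cohomology \cite[Ch.~X]{Brown} and to Kropholler--Mislin \cite{KM}.

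\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
We argue by induction on $N$, for all groups and all $p$-models at once. Suppose first that $G$ has no nontrivial finite $p$-subgroup, as is the case when $N=1$. Then $E$ is free and contractible, $E^{>1}$ is empty, and every $\FF_pG$-module is locally acyclic. The claim follows from the inequality $\rcd_{\FF_p}(G)<N$ and Lemma \ref{lem:complete}. We may therefore assume that $G$ has a nontrivial finite $p$-subgroup, so that $N\geq2$, and we set $m=\lfloor N/2\rfloor$.

\emph{Step 1: nontrivial subgroups.} Let $Q\leq G$ be a nontrivial finite $p$-subgroup. The Weyl group in $WQ$ of a finite $p$-subgroup $P/Q$ is $(N_G(P)\cap N_G(Q))/P$, a subgroup of $WP$. By Proposition \ref{prop:basic}(2), the group $WQ$ satisfies the hypothesis of the theorem with $\lfloor N/|Q|\rfloor$ in place of $N$. Applying the inductive hypothesis to its $p$-model $E^Q$, we obtain claim (1) for $Q$. In particular, for Ext-$p$-complete $M$, we have
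\begin{equation}\label{eq:strata}
H^i_{WQ}(E^Q,E^{>Q};M)=0\quad\text{for $i\geq m$.}
\end{equation}
By coinduction, \eqref{eq:strata} also holds with $WQ$ replaced by any of its subgroups.

\emph{Step 2: the singular set.} Filter $E^{>1}$ by the order of the stabilizer. The filtration is finite, since these orders are at most $N$. Each subquotient of $C_*(E^{>1})$ is a direct sum of complexes induced from the $N_G(Q)$-complexes $C_*(E^Q,E^{>Q})$ with $Q\neq1$. Such a summand contributes $H^*_{WQ}(E^Q,E^{>Q};M^Q)$ to the cohomology, and $M^Q$ is Ext-$p$-complete when $M$ is so. Thus claim (2) follows from \eqref{eq:strata}.

It remains to prove (1) for the trivial subgroup. By Lemma \ref{lem:complete}, we may assume from now on that all modules are $\FF_p$-vector spaces.

\emph{Step 3: restriction to finite subgroups.} Let $K\leq G$ be a nontrivial finite $p$-subgroup and $M$ an $\FF_pK$-module. We claim that
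\begin{equation}\label{eq:finite}
H^i_K(E,E^{>1};M)=0\quad\text{for $i>m$.}
\end{equation}
Let $B\subseteq E^{>1}$ be the union of the fixed sets of the nontrivial subgroups of $K$. Any intersection of these finitely many fixed sets is again one of them, hence contractible, so $B$ is acyclic by Mayer--Vietoris. Thus $C_*(E,B)$ is an acyclic, nonnegatively graded complex of free $K$-modules, and $H^*_K(E,B;M)=0$.

The simplices of $E^{>1}$ outside $B$ are those whose stabilizer $Q\leq G$ is nontrivial and meets $K$ trivially. Filtering by the order of $Q$ as before, we find that each subquotient of $C_*(E^{>1},B)$ is a direct sum of complexes induced up to $K$ from the $(K\cap N_G(Q))$-complexes $C_*(E^Q,E^{>Q})$, for $Q$ of this type. Since $K\cap N_G(Q)$ embeds in $WQ$, Step 1 gives $H^i_K(E^{>1},B;M)=0$ for $i\geq m$. The exact sequence of the triple $(E,E^{>1},B)$ now yields \eqref{eq:finite}.

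\emph{Step 4: vanishing in high degrees.} Let $C=C_*(E,E^{>1})\otimes\FF_p$, a complex of free $\FF_pG$-modules. Taking $M=\FF_pK$ in \eqref{eq:finite}, for any one $K$, shows that $C$ has no homology above degree $m$. Hence $C_{m+*}$ is a free resolution of $L=\mathrm{coker}(C_{m+1}\to C_m)$. For any subgroup $H\leq G$, any $\FF_pG$-module $M$, and $j>0$, we therefore have
\[H^{m+j}_H(E,E^{>1};M)\cong\Ext^j_{\FF_pH}(L,M)\cong H^j(H;\Hom_{\FF_p}(L,M)).\]
Letting $H$ range over the nontrivial finite $p$-subgroups, \eqref{eq:finite} shows that $\Hom_{\FF_p}(L,M)$ is locally acyclic. Taking $H=G$ and using $\rcd_{\FF_p}(G)<N$, we conclude that $H^i_G(E,E^{>1};M)=0$ for $i\geq m+N$.

\emph{Step 5: the sharp range.} We finish by downward induction on $i$. Suppose that $i\geq N$ and that $H^{i+1}_G(E,E^{>1};-)$ vanishes on all $\FF_pG$-modules. Then $H^i_G(E,E^{>1};-)$ preserves surjections, so it suffices to show that it vanishes on a free module $V$. Consider the exact sequence
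\[H^{i-1}_G(E^{>1};V)\to H^i_G(E,E^{>1};V)\to H^i_G(E;V).\]
The first term vanishes by Step 2, since $i-1\geq N-1\geq m$. Since $V$ is locally acyclic, the last term is $H^i(G;V)$ by Lemma \ref{lem:comparison}, and this group vanishes because $i>\rcd_{\FF_p}(G)$.
\end{proof}

\appendix

\section{Completion and obstruction theory}\label{appendix}

This appendix collects the standard homotopy theory used above. For a prime $p$, Bousfield and Kan \cite[I.4]{BK} associate to a space $Z$ a natural tower of Kan fibrations
\[\cdots\to R_1Z\to R_0Z=\FF_pZ\to R_{-1}Z=\mathrm{pt},\]
whose limit $Z^\wedge_p$ receives a natural map from $Z$. It is immediate from the construction that completion preserves injections, and that $Z^\wedge_p=Z$ if $Z$ is discrete or empty.

\begin{proposition}[{\cite[I.6.1, III.5.3]{BK}}]\label{prop:tower}
If $Z$ is $(d-1)$-connected with $d\geq1$, then the fibers of $R_sZ\to R_{s-1}Z$ are $(d-1)$-connected and equivalent to simplicial $\FF_p$-vector spaces, for every $s\geq0$.
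\end{proposition}

An Abelian group $M$ is \emph{Ext-$p$-complete} if $\Hom(\ZZ[1/p],M)=\Ext(\ZZ[1/p],M)=0$. This class contains the $\FF_p$-vector spaces and the $p$-adic completions of free Abelian groups, and it is closed under products, kernels, and cokernels. Its members are uniquely divisible by every prime other than $p$, and its only $p$-divisible member is zero \cite[VI.2--4]{BK}.

\begin{proposition}[{\cite[VI.5]{BK}}]\label{prop:completion}
If $Z$ is simply connected, then $Z\to Z^\wedge_p$ is a mod $p$ homology equivalence, and $Z^\wedge_p$ is simply connected with Ext-$p$-complete homotopy groups. There are natural exact sequences
\[0\to\Ext(\ZZ/p^\infty,\pi_iZ)\to\pi_i(Z^\wedge_p)\to\Hom(\ZZ/p^\infty,\pi_{i-1}Z)\to0,\]
in which the first term is the $p$-adic completion of $\pi_iZ$ when this group is free Abelian.
\end{proposition}

The next result is the generalized Sullivan conjecture, in the form also used in \cite[\S4]{KW2}.

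\begin{theorem}[{\cite{Carlsson,DMN}}]\label{thm:sullivan}
If $P$ is a finite $p$-group and $Z$ a finite dimensional $P$-space, then the natural map $(Z^P)^\wedge_p\to\Map(EP,Z^\wedge_p)^P$ is a weak equivalence.
\end{theorem}

Finally, classical obstruction theory applies one free orbit of simplices at a time. In the following statement, contractibility of $A$ serves to identify the homotopy groups of the various fibers, making each $\pi_iF$ a $W$-module.

\begin{proposition}[{\cite[II.3]{tD}, \cite[Ch.~VI]{Whitehead}}]
Let $(A,B)$ be a relatively free $W$-pair with $A$ contractible, let $Y\to Y'$ be an equivariant Kan fibration with connected simple fiber $F$, and let $A\to Y'$ be an equivariant map.
\begin{enumerate}
\item Any equivariant lift over $B$ extends over $B\cup A^{(1)}$.
\item For $i\geq1$, an equivariant lift over $B\cup A^{(i)}$ determines an equivariant $(i+1)$-cocycle of $(A,B)$ with values in $\pi_iF$, which is zero if and only if the lift extends over $B\cup A^{(i+1)}$.
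\item Every equivariant $i$-cochain of $(A,B)$ with values in $\pi_iF$ is the difference cochain of an alteration of the lift on the $i$-simplices outside $B$, and this alteration changes the obstruction cocycle by its coboundary.
\end{enumerate}
\end{proposition}

\begin{thebibliography}{DMN89}

\bibitem[BK72]{BK}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math., vol. 304, Springer, 1972.

\bibitem[Bro82]{Brown}
K.~S. Brown, \emph{Cohomology of groups}, Grad. Texts in Math., vol.~87, Springer, 1982.

\bibitem[Car91]{Carlsson}
G.~Carlsson, \emph{Equivariant stable homotopy and Sullivan's conjecture}, Invent. Math. \textbf{103} (1991), 497--525.

\bibitem[Dra24]{Dr}
A.~Dranishnikov, \emph{Distributional topological complexity of groups}, arXiv:2404.03041.

\bibitem[DJ24]{DJ}
A.~Dranishnikov and E.~Jauhari, \emph{Distributional topological complexity and LS-category}, Topology and AI (M.~Farber and J.~Gonz\'alez, eds.), EMS Press, 2024.

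\bibitem[Dun79]{Dunwoody}
M.~J. Dunwoody, \emph{Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. (3) \textbf{38} (1979), 193--215.

\bibitem[DMN89]{DMN}
W.~Dwyer, H.~Miller, and J.~Neisendorfer, \emph{Fibrewise completion and unstable Adams spectral sequences}, Israel J. Math. \textbf{66} (1989), 160--178.

\bibitem[EG57]{EG}
S.~Eilenberg and T.~Ganea, \emph{On the Lusternik--Schnirelmann category of abstract groups}, Ann. of Math. (2) \textbf{65} (1957), 517--518.

\bibitem[JMO92]{JMO}
S.~Jackowski, J.~McClure, and B.~Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions, I and II}, Ann. of Math. (2) \textbf{135} (1992), 183--270.

\bibitem[JK26]{JK}
E.~Jauhari and B.~Knudsen, \emph{Motion planning invariants and families of subgroups}, arXiv:2609.30579.

\bibitem[KW24a]{KW1}
B.~Knudsen and S.~Weinberger, \emph{Analog category and complexity}, arXiv:2401.15667.

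\bibitem[KW24b]{KW2}
B.~Knudsen and S.~Weinberger, \emph{On the analog category of finite groups}, arXiv:2411.14958.

\bibitem[KM98]{KM}
P.~H. Kropholler and G.~Mislin, \emph{Groups acting on finite dimensional spaces with finite stabilizers}, Comment. Math. Helv. \textbf{73} (1998), 122--136.

\bibitem[MS19]{MS}
N.~Mazza and P.~Symonds, \emph{The stable category and invertible modules for infinite groups}, arXiv:1902.06533.

\bibitem[tD87]{tD}
T.~tom Dieck, \emph{Transformation groups}, de Gruyter Stud. Math., vol.~8, de Gruyter, 1987.

\bibitem[Whi78]{Whitehead}
G.~W. Whitehead, \emph{Elements of homotopy theory}, Grad. Texts in Math., vol.~61, Springer, 1978.

\end{thebibliography}

\end{document}
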